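\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\begin{center}
\vspace*{4\baselineskip}
\textbf{\Large A general bound on the deflection\\[2mm] of anomaly mediation}

\vspace{4\baselineskip}
\textbf{Abstract}
\end{center}
\noindent
The deflection parameter of anomaly mediation is known to obey $d<2$ for one field with a monomial superpotential. We extend this bound to any number of canonical fields with an arbitrary algebraic superpotential, and to R-symmetric gauge theories. In the limit of small $F_\phi$, the root-mean-square deflection is less than 2 in every locally stable vacuum whose supersymmetry breaking vanishes with $F_\phi$. Without gauge fields we also give an exact inequality at finite $F_\phi$. The constant 2 is optimal even without strong dynamics: renormalizable models with an even number $n$ of singlets give $d=2-6/(2^n+2)$. Four singlets and one pair of messengers solve the tachyonic slepton problem. With two singlets, the positively deflected vacuum can be absolutely stable, messenger directions included.
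\end{titlepage}

\section{Introduction}

A realistic supersymmetric (SUSY) theory needs soft masses that do not spoil the observed suppression of flavor violation. Anomaly mediation \cite{RS,GLMR} provides them. When the hidden sector is sequestered, as we assume here, SUSY breaking reaches the visible fields only through the compensator $\phi=1+\theta^2F_\phi$. In the minimal supersymmetric standard model, however, the resulting slepton squared-masses are negative.

Pomarol and Rattazzi \cite{PR} repaired this by coupling $N$ pairs of ${\bf 5}+\overline{\bf 5}$ messengers to a light singlet,
\begin{equation}
W_{mess}=\kappa S\,\overline\Psi\Psi
\label{mess}
\end{equation}
(see also \cite{KSS}). The spectrum is then controlled by the deflection parameter $d$, the ratio $F_S/(SF_\phi)$ for the unrescaled singlet. Their models have $d<0$. Okada \cite{Okada} showed that $W\propto S^p$ with $p<0$ gives
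\begin{equation}
0<d=\frac{2}{1-p}<2 ,
\label{okada}
\end{equation}
and that one messenger pair can then suffice. He obtained such a superpotential from non-perturbative gauge dynamics \cite{ADS}, and regarded a perturbative origin as implausible.

The upper limit in Eq.~(\ref{okada}) has been derived only for monomials. In other cases $|d|\lesssim{\cal O}(1)$ is imposed as a consistency requirement \cite{Okada,OT}. It cannot hold without conditions. Yokozaki \cite{Yoko} found large positive $d$ when the masses in the singlet sector are of order $F_\phi$ and close to one another. Wang et al.\ \cite{WWYZ} reported coupling-dependent positive values in SUSY QCD, also with $F_\phi$ comparable to a SUSY mass. Carpenter \cite{Carp} enlarged $|d|$ with a second source of SUSY breaking. To our knowledge, no bound has been established for a general superpotential.

In this paper we derive such a bound. In Sec.~2 we show that local stability alone limits the root-mean-square deflection to 2, unless the sector breaks SUSY by itself or its vacuum is sensitive to the precise value of $F_\phi$. In Sec.~3 we construct renormalizable perturbative models that approach the bound, and one whose vacuum is absolutely stable. Sec.~4 gives the consequences for the sparticle masses, and Sec.~5 is our conclusion. As in the derivation of Eq.~(\ref{okada}), we use canonical kinetic terms and omit loop corrections to the potential.

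\section{General bound on the deflection parameter}

Consider $n$ chiral superfields $S_i$ with a holomorphic superpotential $W$, at first without gauge interactions. We rescale $\phi S_i\to S_i$ and absorb the phase of $F_\phi$ into $W$, so that $m\equiv F_\phi>0$. With $W_i=\partial W/\partial S_i$ and $\langle A,B\rangle=\sum_iA_i^*B_i$, the potential is
\begin{equation}
V=P+m(U+U^*),\qquad P=\|F\|^2,\qquad U=\sum_iS_iW_i-3W,
\label{V}
\end{equation}
where $F_i=-W_i^*$. The deflection parameter of $S_i$ is $d_i=F_i/(mS_i)-1$. We define
\begin{equation}
\Delta=\frac{\|F-mS\|}{m\|S\|},\qquad
\bar d=\frac{\langle S,F-mS\rangle}{m\|S\|^2}.
\end{equation}
These are the root-mean-square and the mean of the $d_i$ with weights $|S_i|^2$. In particular
\begin{equation}
|d_i|\le\Delta\,\|S\|/|S_i| ,
\label{comp}
\end{equation}
so $\Delta$ bounds the deflection of a field that dominates $\|S\|$. By a \emph{vacuum} we mean a stationary point with $S\neq0$ and no tachyon. It may be metastable.

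Our method is to follow a vacuum as $m$ varies, and to test its stability along the direction in which it moves.\footnote{Testing one chosen direction is a familiar idea. The sgoldstino direction is used in this way in \cite{GRS}, and the R-symmetry direction underlies the bound on $\langle W\rangle$ in \cite{DFK}.} Let $S(m)$ be a smooth branch of vacua at fixed couplings, and write $\delta=m\,d/dm$. Since $\delta W=-\langle F,\delta S\rangle$, we have
\begin{equation}
\delta U=2\langle F,\delta S\rangle-\langle\delta F,S\rangle .
\label{dU}
\end{equation}
The stationary condition is $V_i=\sum_jW_{ij}W_j^*+mU_i=0$. Contracting it with $\delta S_i$ gives
\begin{equation}
\langle\delta F,F\rangle+m\,\delta U=0 .
\label{ward}
\end{equation}

Next we apply $\delta$ to $V_i=0$ and contract again with $\delta S_i$. Because $U$ is holomorphic, $V_{i\bar\jmath}=\sum_kW_{ik}W_{jk}^*$. For $T=\sum V_{ij}\delta S_i\delta S_j$ we therefore obtain
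\begin{equation}
T=-m\,\delta U-\|\delta F\|^2=\langle\delta F,F\rangle-\|\delta F\|^2 .
\end{equation}
Under a displacement $z\,\delta S$ with complex $z$, the potential changes at second order by $|z|^2\|\delta F\|^2+{\rm Re}(z^2T)$. Taking $z$ real and then imaginary, the absence of tachyons requires
\begin{equation}
0\le{\rm Re}\langle\delta F,F\rangle\le2\|\delta F\|^2 .
\label{stab}
\end{equation}
Eqs.~(\ref{dU}), (\ref{ward}) and (\ref{stab}) are exact, and no derivative of $W$ beyond the first appears in them.

To extract the bound, let $F\ne0$, let $\hat S$ and $\hat F$ be the unit vectors along $S$ and $F$, and put
\begin{equation}
a=\delta\ln\|S\|,\quad \beta=\delta\ln\|F\|,\quad
x=\frac{\|F\|}{m\|S\|},\quad c={\rm Re}\langle\hat F,\hat S\rangle .
\end{equation}
The sensitivity of the dimensionless data of the vacuum to $m$ is measured by
\begin{equation}
\eta=\|\delta\hat F\|+2\|\delta\hat S\|+2|\delta\ln x| ,
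\end{equation}
which vanishes for a monomial. We use $\delta F=\|F\|(\beta\hat F+\delta\hat F)$, the analogous formula for $\delta S$, and $\delta\ln x=\beta-a-1$. The real part of Eq.~(\ref{ward}) and Eq.~(\ref{stab}) become
\begin{align}
\beta x&=(2-\beta)c+e,\qquad |e|\le\eta,\label{I}\\
0\le\beta&\le2\beta^2+2\|\delta\hat F\|^2 .\label{II}
\end{align}

If $\eta\le1/8$, the quadratic inequality (\ref{II}) leaves only two possibilities: $\beta\le4\eta^2$, or $\beta\ge1/2-4\eta^2\ge7/16$. In the second case Eq.~(\ref{I}) reads $x=yc+e/\beta$ with $y=2/\beta-1$. Now $\Delta=\|x\hat F-\hat S\|$, and for any real $y$
\begin{equation}
\|yc\hat F-\hat S\|^2=(1-c^2)+c^2(y-1)^2 .
\label{norm}
\end{equation}
Here $-2<y-1\le2+16\eta^2/\beta\le2+2\eta/\beta$. The triangle inequality then gives $\Delta\le2+3\eta/\beta$, and we arrive at our first result.

\medskip\noindent
(A) \emph{For any holomorphic $W$, at any point of a smooth branch of vacua with $F\neq0$ and $\eta\le1/8$,}
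\begin{equation}
\text{\emph{either}}\quad\beta\le4\eta^2\qquad\text{\emph{or}}\quad\Delta\le2+7\eta .
\label{A}
\end{equation}

The first alternative says that $\|F\|$ hardly responds to $m$. The sector then has its own SUSY breaking, as in gauge mediation. In the second, the number 2 comes from $\beta\ge1/2$, which is the stability of the direction $i\,\delta S$. Equality is attained by $W\propto\ln S$, for which $\eta=0$ and $d=2$.

The smallness of $\eta$ need not be assumed when $m$ is far below the SUSY scales. Let $W$ be \emph{algebraic}, meaning that $Q(S,W)=0$ for a polynomial $Q$, with $\partial Q/\partial W\ne0$ at the points considered. This includes polynomials, rational functions and the superpotentials of \cite{ADS}. We now also admit gauge interactions, provided that the theory has a continuous R-symmetry. In that case $P=\|F\|^2+V_D$ in Eq.~(\ref{V}), where $V_D\geq0$ is the D-term potential.

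\medskip\noindent
(B) \emph{Let $W$ be algebraic, and let the theory have either no gauge fields or a continuous R-symmetry. Along any sequence of vacua with $m\to0$ and $P\to0$ at fixed couplings,}
\begin{equation}
\limsup\Delta<2,\qquad {\rm Im}\,\bar d\to0 .
\label{B}
\end{equation}

To see this, we use three standard facts about semialgebraic sets, the sets defined by real polynomial equations and inequalities \cite{BCR}.
\begin{enumerate}
\item[(i)] Every limit point of such a set is reached along a semialgebraic curve in the set.
\item[(ii)] Near $m=0^+$, a semialgebraic function of $m$ is a convergent series in a fractional power of $m$, with finitely many negative powers.
\item[(iii)] The members of a semialgebraic family have a uniformly bounded number of connected components.
\end{enumerate}
The set of vacua is semialgebraic. We compactify each coordinate and pass to a subsequence on which $\Delta$ and $\bar d$ have finite or infinite limits. By (i), the same limits are reached along a semialgebraic branch. If $F\equiv0$ on it, then $\Delta=1$ and $\bar d=-1$. Otherwise (ii) gives
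\begin{equation}
S=m^a(S_0+\cdots),\quad F=m^\beta(F_0+\cdots),\quad P=m^{2\gamma}(P_0+\cdots),
\end{equation}
where $a$, $\beta$, $\gamma$ are now rational constants and $0<\gamma\le\beta$. The series may be differentiated term by term. With or without $V_D$, stationarity implies $\delta P=-2m\,{\rm Re}\,\delta U$. Together with Eq.~(\ref{dU}), this gives
\begin{align}
{\rm Re}\,\delta U&=-\gamma P_0\,m^{2\gamma-1}(1+o(1)),\label{U1}\\
\delta U&=(2a-\beta)\langle F_0,S_0\rangle\,m^{a+\beta}+o(m^{a+\beta}).\label{U2}
\end{align}

We first show that $\gamma>1/2$. Without gauge fields, $\gamma=\beta$ and $\delta\hat F\to0$, so Eq.~(\ref{II}) gives $\gamma\ge1/2$. With an R-symmetry, an R-rotation fixes $P$ and changes the phase of $U$, so a vacuum has real $U\le0$. If $\gamma<1/2$, Eq.~(\ref{U1}) would give $U\to+\infty$, a contradiction. In both cases $\gamma=1/2$ is excluded, because applying $\delta$ to a series in powers of $m$ cannot produce a constant term.

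Comparing Eqs.~(\ref{U1}) and (\ref{U2}), we find $a+\beta\le2\gamma-1\le2\beta-1$, and hence $\beta\ge a+1$. If $\beta>a+1$, then $x\to0$, so $\Delta\to1$ and $\bar d\to-1$. If $\beta=a+1$, then $\gamma=\beta$, and the limiting values satisfy
\begin{equation}
x=yc>0,\qquad y=\frac{2-\beta}{\beta}\,\frac{\|F_0\|^2}{P_0}\in(-1,3).
\end{equation}
Eq.~(\ref{norm}) now gives $\lim\Delta<2$. Finally, ${\rm Im}\,\delta U=o(m^{2\beta-1})$, by Eq.~(\ref{ward}) in the first case and by the reality of $U$ in the second. Since $2a-\beta=\beta-2\neq0$, Eq.~(\ref{U2}) shows that $\langle F_0,S_0\rangle$ is real. Thus $\bar d\to yc^2-1$ is real, which completes the proof of (B).

For a single field without gauge interactions, $c^2=1$, and the limit of $d$ is $-1$ or $2/\beta-2$. It is therefore always a rational number in $(-2,2)$. Every such number occurs: $d=0$ for a massive field, $d=-1$ for a flat direction, and the others for $W\propto S^p$ with $p<0$ or $p>2$ \cite{PR,Okada}. More complicated one-field superpotentials give no new limiting value.

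One may worry that a theory with many hierarchical scales could violate the bound over a long range of $m$ before the limit in (B) sets in. The length of this range is in fact bounded independently of the couplings.

\medskip\noindent
(C) \emph{Let $W$ be a polynomial of degree at most $k$ in $n$ fields without gauge interactions, and let $0<\epsilon\le1/2$. Consider the values of $\ln m$ at which some vacuum with a positive definite mass matrix has $\Delta\ge2+\epsilon$ and $\beta\ge\epsilon$. Their total length is at most $C(n,k)/\epsilon$, where $C(n,k)$ does not depend on the coefficients of $W$.}

\medskip
At such a vacuum $x\ge\Delta-1>1$, so $\eta\le x\eta'$ with $\eta'=\|\delta\hat F\|+2\|\delta\hat S\|+2|\delta(1/x)|$. Suppose that $\eta'<\epsilon/28$. Eq.~(\ref{II}) and $\beta\ge\epsilon$ give $\beta\ge7/16$, and Eq.~(\ref{I}) then gives $x\le|2-\beta|/(\beta-\eta')<4$. Hence $\eta<\epsilon/7$, and (A) yields $\Delta<2+\epsilon$, a contradiction. The length in question is thus at most $(28/\epsilon)\int\eta'\,d\ln m$. The integral runs over all nondegenerate vacua with $x>1$, which form a smooth semialgebraic curve.

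This integral is at most twice the sum of the total variations of $1/x$ and of the real components of $\hat F$ and $\hat S$. Each of these functions lies in $[-1,1]$. By (iii), each takes almost every value at most a fixed number of times, which depends only on $n$ and $k$. The total variation is the integral of that multiplicity over the values, so (C) follows. We have not estimated $C(n,k)$. Examples such as that of \cite{Yoko}, where $F_\phi$ coincides with other masses, are consistent with this statement.

\section{Concrete models}

We now show that the constant in (B) cannot be lowered, even among renormalizable theories of singlets. For even $n$, take
\begin{equation}
W=\mu^2X_1+\sum_{i=1}^{n-1}\lambda_iX_i^2X_{i+1}.
\label{chain}
\end{equation}
It has an R-symmetry with
\begin{equation}
R(X_i)=2q_i,\qquad q_i=\frac{1-(-2)^i}{3}=1,\,-1,\,3,\,-5,\dots
\end{equation}
Eq.~(\ref{chain}) is the most general renormalizable superpotential with these charges. Indeed, all $q_i$ are odd, which forbids mass terms, and $(-2)^i+(-2)^j+(-2)^k$ vanishes only for indices of the form $(i,i,i+1)$. The case $n=2$ is a standard example of a SUSY runaway \cite{IS}, and the connection between such runaways and R-charges is discussed in \cite{Ferretti}. Here the runaway is stopped by $F_\phi$.

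Rephasing the fields makes all the couplings positive. We use units $\mu=1$ and set $X_0=\lambda_0=1$. Then $V=\|F\|^2-4m\,{\rm Re}X_1$, with
\begin{equation}
W_i=\lambda_{i-1}X_{i-1}^2+2\lambda_iX_iX_{i+1}\quad(i<n),\qquad
W_n=\lambda_{n-1}X_{n-1}^2 .
\label{Wi}
\end{equation}
Write $t=|X_1|$ and $\nu=-q_n=(2^n-1)/3$. On the curve $W_1=\dots=W_{n-1}=0$ we have $X_i=c_iX_1^{q_i}$ with real constants $c_i\neq0$, and $|W_n|=Ct^{1+\nu}$ with $C>0$. The minimum of $V$ on this curve has a value $V_*<0$ and lies at
\begin{equation}
X_1=t_*,\qquad t_*^{1+2\nu}=\frac{2m}{(1+\nu)C^2}.
\label{tstar}
\end{equation}

For small $m$, the global minimum of $V$ exists and approaches this point. To prove it, we need two estimates for $f=\|F\|$.

The first is $t^2\le K(1+f)$ for a sufficiently large constant $K$. Suppose instead that $|X_j|^2>K(1+f)$ and $|X_{j-1}|^2\le1+f$ hold for $j=1$. If they hold for some odd $j<n-1$, then $|W_j|\le f$ gives
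\[
|X_{j+1}|\le{\rm const}\,(1+f)/|X_j|\le\sqrt{1+f},
\]
and $|W_{j+1}|\le f$ gives
\[
|X_{j+2}|\ge{\rm const}\,|X_j|^3/(1+f)\ge|X_j| .
\]
So they hold for $j+2$ as well. At $j=n-1$ we obtain $|W_n|>f$, which is impossible.

The second estimate concerns sequences of configurations with $f\to0$ and bounded $t$. Suppose that $f\le2Ct^{1+\nu}$. For $1\le i<n$ we have $2q_{i-1}<1+\nu$, and therefore $f/t^{2q_{i-1}}\to0$. Solving Eq.~(\ref{Wi}) successively for $X_2,\dots,X_n$, we may thus neglect $W_i$ at each step:
\begin{equation}
X_i=c_iX_1^{q_i}(1+o(1)),\qquad |W_n|=Ct^{1+\nu}(1+o(1)).
\label{near}
\end{equation}
Whether or not $f\le2Ct^{1+\nu}$, it follows that $f\ge(1-o(1))Ct^{1+\nu}$.

Now consider the nonempty closed set $V\le V_*$ as $m\to0$. The first estimate gives $f^2\le4m\sqrt{K(1+f)}$ there, so $f\to0$ and $t$ is bounded. The second gives
\[
(1-o(1))C^2t^{2+2\nu}-4m\,{\rm Re}X_1\le V\le V_* .
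\]
This forces $X_1=t_*(1+o(1))$ and $f=Ct_*^{1+\nu}(1+o(1))$, and so Eq.~(\ref{near}) applies. The set is therefore compact for small $m$, and the global minimum lies in it. At the minimum, $X_n$ dominates $\|S\|$ and $F_n$ dominates $\|F\|$.

It remains to compute $d_n$. On the curve, each term of Eq.~(\ref{chain}) equals $-1/2$ times the preceding one, so $X_nW_n=-2^{1-n}X_1$. Eq.~(\ref{tstar}) gives $|W_n|^2=2mt_*/(1+\nu)$. Hence $d_n+1=-|W_n|^2/(mX_nW_n)\to2^n/(1+\nu)$, and we find
\begin{equation}
\lim_{m\to0}\Delta=\lim_{m\to0}d_n=2-\frac{6}{2^n+2}
=1,\ \frac53,\ \frac{21}{11},\ \dots
\label{dn}
\end{equation}
for $n=2,4,6,\dots$. These values are independent of the couplings and tend to 2, so (B) is optimal.

We couple the messengers as in Eq.~(\ref{mess}), with $S=X_n$ and $\kappa>0$. Their squared-masses $|\kappa X_n|^2\pm|\kappa F_n|$ are positive for small $m$, and the vacuum remains a local minimum with $d=d_n$. As an example, $n=4$, $\lambda_i=1$, $m=100$~TeV and $\mu=10^{12}$~GeV give $|X_4|\simeq3\times10^{14}$~GeV. The requirement $|W|\ll mM_{pl}^2$ of \cite{Okada} is met by more than six orders of magnitude.

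With the messengers included, however, this vacuum is only metastable. If $X_n=0$ and $\overline\Psi\Psi$ cancels $W_n$, then $V\to-\infty$ as $X_1\to+\infty$ along $W_1=\dots=W_{n-2}=0$.\footnote{The effective theory of \cite{Okada} has a similar direction. For $W\propto S^p$ real and positive, the D-flat configuration $\kappa\overline\Psi\Psi=-W'$ has $V=2W[\kappa|pS|-(3-p)m]$, which is unbounded below as $S\to0$.} For $n=2$ a bare messenger mass removes the instability. Consider
\begin{equation}
W=\mu^2X+\lambda X^2S+(\kappa S+M_0)\overline\Psi\Psi,\qquad {\rm Re}\,M_0<0 .
\label{abs}
\end{equation}
At $\Psi=\overline\Psi=0$ the potential is $|\mu^2+2\lambda XS|^2+\lambda^2|X|^4-4m\mu^2{\rm Re}X$. Its unique minimum is nondegenerate and is given exactly by
\begin{equation}
X=\Big(\frac{m\mu^2}{\lambda^2}\Big)^{1/3},\quad S=-\frac{\mu^2}{2\lambda X},\quad F_S=2mS,\quad V=-3m\mu^2X .
\label{exact}
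\end{equation}
The messengers feel the deflection $d=\kappa S/(\kappa S+M_0)$, which tends to 1.

For small $m$, Eq.~(\ref{exact}) is the global minimum over all singlet and messenger directions. To see this, set $\mu=1$ again and define
\[
\Pi=\overline\Psi\Psi,\quad M=\kappa S+M_0,\quad A=1+2\lambda XS,\quad B=\lambda X^2+\kappa\Pi .
\]
With $\Sigma=\|\Psi\|^2+\|\overline\Psi\|^2\ge2|\Pi|$, the potential is
\begin{equation}
V=|A|^2+|B|^2+|M|^2\Sigma+V_D-2m\,{\rm Re}(2X+M_0\Pi).
\end{equation}
It exceeds its value at vanishing messengers by at least $(|M|^2-\kappa\lambda|X|^2-m|M_0|)\Sigma$. Where this bracket is positive, as it is at Eq.~(\ref{exact}), the messengers only raise the energy.

In the remaining region we use $\lambda|X|^2\le|B|+\kappa|\Pi|$. If $|B|\le\kappa|\Pi|$, it gives $\lambda|XM|^2\le\kappa|M|^2\Sigma$. Otherwise $|M|^2\le2\kappa|B|+m|M_0|$, and so $\lambda|XM|^2\le2|B|(2\kappa|B|+m|M_0|)$. In both cases the variable $A_0=A-2\lambda XM/\kappa=1-2\lambda M_0X/\kappa$ satisfies
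\begin{equation}
|A_0|^2+|B|^2\le K'\left(|A|^2+|B|^2+|M|^2\Sigma+m^2\right),
\end{equation}
with $K'$ independent of $m$. Moreover,
\begin{equation}
2X+M_0\Pi=\frac{\kappa}{4\lambda M_0}(3-2A_0-A_0^2)+\frac{M_0}{\kappa}B .
\end{equation}
Completing the squares in $A_0$ and $B$, we obtain
\begin{equation}
V\ge-\frac{3\kappa m}{2\lambda}\,{\rm Re}\frac1{M_0}-{\cal O}(m^2)>0
\end{equation}
throughout this region. Since Eq.~(\ref{exact}) has $V<0$, it is absolutely stable. The condition on $M_0$ allows half of all phases, so no tuning is involved.

Finally, the factor $\|S\|/|S_i|$ in Eq.~(\ref{comp}) cannot simply be dropped at finite $m$. Add $Z(M_1Y-S^2)$ to the singlet part of Eq.~(\ref{abs}), and use $z=M_1Z$ and $v=M_1Y$ as variables. As $M_1\to\infty$ at fixed $m$, the potential tends smoothly to the previous one plus $|z|^2+|v-S^2|^2$. The nondegenerate minimum therefore persists, with $v\to S^2$. The stationary condition for $Z$ reads
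\begin{equation}
v\,(d_Y+2)=2S^2(d_S+1),
\end{equation}
so $d_Y\to2d_S$. Repeating this step $k$ times gives a field with deflection close to $2^k$, whose expectation value is small compared with $\|S\|$.

\section{Sparticle mass spectrum}

Let $M$ be the messenger mass and $Q<M$ the renormalization scale. At leading order, neglecting Yukawa couplings, the soft masses are \cite{PR,Okada}
\begin{align}
M_i&=\frac{\alpha_i(Q)}{4\pi}\,m\,(b_i+Nd),\qquad
\tilde m^2=m^2\sum_i2C_i\Big(\frac{\alpha_i(Q)}{4\pi}\Big)^2H_i,\\
H_i&=b_i+2Nd+Nd^2\Big[\xi_i^2+\frac{N}{b_i}(1-\xi_i^2)\Big].
\end{align}
Here $b_i=(-33/5,-1,3)$, $C_i$ is the quadratic Casimir, and $\xi_i=\alpha_i(M)/\alpha_i(Q)$.

For $i=3$ we have $\xi_3\le1$, so $H_3>0$ whenever $d>0$. For $i=1,2$ we have $\xi_i\ge1$, so $H_i\ge b_i+Nd(d+2)$. Thus $H_2>0$ for all the values in Eq.~(\ref{dn}). Only $H_1$, which determines the right-handed slepton mass, has to be checked:
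\begin{align}
n\ge6,\ N=1:&\qquad H_1\ge\frac{903}{121}-\frac{33}{5}>0,\\
n=4,\ N=1:&\qquad H_1=\frac{950}{297}(\xi_1^2-1)-\frac{22}{45},\\
n=2,\ N=2:&\qquad H_1=\frac{86}{33}(\xi_1^2-1)-\frac35 .
\end{align}
The first case works at any messenger scale. The other two require $\xi_1>1.074$ and $\xi_1>1.110$, respectively. Using $\xi_1^{-1}=1-(33/10\pi)\,\alpha_1(Q)\ln(M/Q)$ and $\alpha_1\simeq0.017$, these conditions become $M/Q\gtrsim50$ and $M/Q\gtrsim250$. They are easily met, since $M\gg m$ while the soft masses lie a loop factor below $m$.

The bound (B) also restricts the spectrum of any model to which it applies, provided that the messengers couple through Eq.~(\ref{mess}) to the dominant singlet. In the limit of small $m$, $d$ is then real and lies in $(-2,2)$. The deflection introduces no relative phase among the gaugino masses. The threshold factor $Nd(d+2)$ is less than $8N$, so the gauge mediation limit $|d|\gg1$ cannot be reached. For one messenger pair,
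\begin{equation}
\Big|\frac{M_1}{M_2}\Big|=\frac{\alpha_1}{\alpha_2}\,\frac{33/5-d}{|d-1|}>\frac{43}{15}\,\frac{\alpha_1}{\alpha_2}\simeq1.5 .
\end{equation}
That the W-ino is lighter than the B-ino was noted for $N=1$ and $d=2$ in \cite{OT}. We see that no choice of singlet superpotential in this class can reverse the order.

\section{Conclusion}

The limit $d<2$ found in \cite{Okada} for a monomial is a general consequence of vacuum stability. For any algebraic superpotential with any number of canonical fields, the root-mean-square deflection is less than 2 and the mean deflection is real in the limit of small $F_\phi$, provided that the SUSY breaking vanishes with $F_\phi$. The same holds in R-symmetric gauge theories. For Wess--Zumino models, Eq.~(\ref{A}) controls the corrections at finite $F_\phi$, and for polynomial superpotentials the violations are confined to a range of $\ln F_\phi$ that is bounded independently of the couplings.

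The bound is optimal, and positive deflection does not need strong dynamics. The renormalizable models (\ref{chain}) approach $d=2$, and four singlets with one messenger pair give positive slepton squared-masses. The model (\ref{abs}) does so with two pairs, in a vacuum that is absolutely stable in the singlet and messenger directions.

We have not treated non-canonical K\"ahler potentials, or gauge theories without an R-symmetry. For $n\ge4$ the vacuum is metastable once the messengers are included, and we have not computed its lifetime. The $\mu$-problem and the Higgs boson mass, studied in this scenario in \cite{PR} and \cite{OT} respectively, are outside the present analysis.

\end{document}
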